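\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rv}[1]{\boldsymbol{#1}}
\newcommand{\bY}{\rv{Y}}
\newcommand{\bX}{\rv{X}}
\newcommand{\bZ}{\rv{Z}}
\newcommand{\bQ}{\rv{Q}}
\newcommand{\bP}{\rv{P}}
\newcommand{\bM}{\rv{M}}
\newcommand{\bU}{\rv{U}}
\newcommand{\bD}{\rv{\Delta}}
\newcommand{\bg}{\rv{g}}
\newcommand{\bz}{\rv{\zeta}}
\newcommand{\hPhi}{\hat{\rv{\Phi}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Local, Dimension-Free, and Heavy-Tailed Error Bounds\\ for Classical Spectrum Estimators}
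\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite-sample bounds for classical spectrum estimators typically scale with the peak of the spectrum and the dimension of the signal, and they require more than four moments. This paper gives bounds for general quadratic estimators in which the peak is replaced by the local level of the spectrum and the dimension is replaced by an effective rank. The bounds hold at all frequencies simultaneously and have explicit constants for Gaussian and sub-Gaussian data. They extend to linear processes with any number $q>2$ of moments, with a heavy-tail term of optimal order. As an application, Bartlett and Welch estimators are shown to be minimax rate-optimal at every effective rank. At fixed effective rank, the number of moments they need is determined exactly. For the Bartlett rate $(N^{-1}\log N)^{1/3}$, this number is three.
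\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} power spectral density describes how the variance of a stationary signal is distributed over frequency. It is commonly estimated by the Blackman-Tukey, Bartlett, and Welch methods, each of which is a quadratic function of the data \cite{stoica}.

Large-sample theory shows that the error of such estimates at a given frequency is proportional to the spectrum at that frequency. The maximal error is larger by a logarithmic factor \cite{woodroofe,liuwu}.

For a fixed sample size, Lamperski \cite{lamperski} bounded the pointwise and worst-case spectral-norm errors of general quadratic estimators. Those bounds are proportional to the peak of the spectrum, grow with the dimension, and assume Gaussian or sub-Gaussian data. Frequency-dependent bounds and weaker distributional assumptions are left there as open problems. Zheng and Lamperski \cite{zheng1,zheng2} later obtained pointwise Frobenius-norm bounds for $L$-mixing data, which have moments of all orders. These bounds are also constant in frequency. Local bounds at a single frequency are known for multitaper estimates of scalar Gaussian signals \cite{karnik}. For nonlinear processes with $q>4$ moments, entrywise worst-case bounds appear in \cite{zhangwu,li,wang}. Their heavy-tail terms grow in proportion to the window length.

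More is known about independent data. The error of a Gaussian sample covariance is governed by the effective rank, which is the ratio of the trace to the norm \cite{koltchinskii}. Short proofs follow from Gaussian smoothing \cite{catoni,zhivotovskiy,adenali}. We use this technique, as well as a method of Tropp \cite{tropp} for comparing random matrices with Gaussian ones.

This paper strengthens the main theorem of \cite{lamperski} and resolves the two problems above. Theorem~\ref{thm:main} gives frequency-dependent, dimension-free bounds under the assumptions of \cite{lamperski}, together with a lower bound. Theorem~\ref{thm:heavy} extends the bounds to linear processes with $q>2$ moments, with a heavy-tail term that is free of the window length. Theorem~\ref{thm:minimax} derives minimax rates and exact moment thresholds.

Section~\ref{sec:setup} defines the model. Section~\ref{sec:gen} states the general bounds, Section~\ref{sec:classical} specializes them, and Section~\ref{sec:conc} concludes. The appendices contain the proofs.

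\paragraph*{Notation}
Bold symbols are random. The Euclidean norm of a vector is $|x|$. For a matrix, $\|\cdot\|_2$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, and $^\star$ is the conjugate transpose. For a matrix function, $\|G\|_\infty=\sup_s\|G(s)\|_2$. Frequencies range over $[-\frac12,\frac12]$. We write $\|\rv x\|_{L_q}=(\E|\rv x|^q)^{1/q}$ and $x_+=\max\{x,0\}$. The variables $\bg,\bg_a,\bg_a'$ are independent standard Gaussians. The letters $C,c$ denote positive absolute constants, and $C_q,c_q$ denote positive constants depending only on $q$. Their values may change between occurrences.

\section{Problem Setup}
\label{sec:setup}

Consider a zero-mean, wide-sense stationary process $\rv y[k]\in\R^n$ with a nonzero spectral density $\Phi$, so that
\[
R[k]=\E\left[\rv y[i+k]\rv y[i]^\top\right]=\int e^{j2\pi fk}\Phi(f)\,df .
\]
The process is \emph{linear} if $\rv y[k]=\sum_{l\in\mathbb Z}h[k-l]\bz[l]$, where $h[k]\in\R^{n\times m}$ is square summable and the scalars $\bz_i[l]$ are independent with mean $0$ and variance $1$. Three settings are treated:
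\begin{enumerate}[label=A\arabic*)]
\item The process is Gaussian.
\item The process is linear, and $\E e^{x\bz_i[l]}\le e^{\sigma^2x^2/2}$ for all real $x$.
\item The process is linear, $\sum_k\|h[k]\|_2<\infty$, and $\|\bz_i[l]\|_{L_q}\le\mu$ for some $q>2$.
\end{enumerate}
The first two are the settings of \cite{lamperski}. Unit variance forces $\sigma,\mu\ge1$.

We use the estimator class of \cite{lamperski}. Let $\bY$ have columns $\rv y[0],\dots,\rv y[N-1]$, let $A\ne0$ be a real symmetric $N\times N$ matrix, and let $D(s)=\diag(1,e^{j2\pi s},\dots,e^{j2\pi(N-1)s})$. Set
\[
A_s=D(-s)AD(s),\qquad \hPhi(s)=\bY A_s\bY^\top,\qquad \bD(s)=\hPhi(s)-\E\hPhi(s).
\]
Fix an integer $\hat N\le N$ such that $A_{kl}=0$ whenever $|k-l|\ge\hat N$. The choice $\hat N=N$ is always allowed.

Let $b[k]$ be the sum of the $k$th diagonal of $A$. When $R$ is absolutely summable, the bias satisfies \cite{lamperski}
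\begin{equation}
\label{eq:bias}
\|\Phi-\E\hPhi\|_\infty\le\sum_k|1-b[k]|\,\|R[k]\|_2 .
\end{equation}
Adding \eqref{eq:bias} to any bound on $\bD$ bounds the total error, so the general results concern $\bD$.

\section{General Results}
\label{sec:gen}

For a real number $r\ge1$, define a scalar envelope of the spectrum and its $N\times N$ Toeplitz matrix:
\[
\phi_r(f)=\max\left\{\|\Phi(f)\|_2,\frac{\Tr\Phi(f)}{r}\right\},\qquad
(T_r)_{kl}=\int e^{j2\pi f(l-k)}\phi_r(f)\,df .
\]
Since $\phi_r$ is even, $T_r$ is real, symmetric, and positive definite. If $r$ is at least the effective rank $\Tr\Phi(f)/\|\Phi(f)\|_2$ at every frequency, then $\phi_r(f)=\|\Phi(f)\|_2$. This always holds for $r=n$.

For $\delta\in(0,1)$, the bounds are expressed through
\begin{gather*}
J_r(s)=T_r^{1/2}A_sT_r^{1/2},\qquad \beta_r(\delta)=5r+\log\frac1\delta,\qquad \hat\delta=\frac{\delta}{126\hat N^2},\\
\epsilon_r(s,\delta)=4.5\sqrt{\beta_r(\delta)}\,\|J_r(s)\|_F+4\beta_r(\delta)\,\|J_r(s)\|_2 .
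\end{gather*}
The first theorem is proved in Appendix~\ref{app:main}. It does not require $\Phi$ to be bounded, and the eigenvectors of $\Phi(f)$ may vary arbitrarily with $f$.

\begin{theorem}
\label{thm:main}
Let $c_0=1$ under A1 and $c_0=7\sigma^2$ under A2. Let $\delta\in(0,1)$.
\begin{enumerate}
\item For each $s$ and each $r\ge1$,
\[
\Prob\left(\|\bD(s)\|_2>c_0\,\epsilon_r(s,\delta)\right)\le\delta .
\]
\item With probability at least $1-\delta$,
\[
\|\bD(s)\|_2\le1.1\,c_0\inf_{r\ge1}\epsilon_r(s,\hat\delta)\quad\text{for all } s .
\]
\item Assume A1, $A\succeq0$, and $\Phi(f)=\phi(f)\Sigma$ for a scalar function $\phi$ and a real matrix $\Sigma\succeq0$. Let $r=\Tr\Sigma/\|\Sigma\|_2$. Then for each $s$ and each $\delta\le c$,
\[
\Prob\left(\|\bD(s)\|_2\ge c\,\epsilon_r(s,\delta)\right)\ge\delta .
\]
\end{enumerate}
\end{theorem}

In particular, part 1) is sharp up to an absolute factor for every scalar Gaussian process, every Bartlett or Welch estimator, and every frequency.

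The dependence on frequency can be made explicit. Let $\nabla$ be the $(N+1)\times N$ difference matrix given by $(\nabla x)_k=x_k-x_{k-1}$, with $x_{-1}=x_N=0$. Write $A^{(0)}=A$, $A^{(1)}=\nabla A$, and $A^{(2)}=\nabla A\nabla^\top$. Call $A$ \emph{$(g,\nu)$-regular} if
\[
\|A^{(i)}\|_2\le g\nu^i,\qquad \|A^{(i)}\|_F\le\sqrt g\,\nu^i,\qquad i=0,1,2 .
\]
The number $\nu>0$ measures frequency resolution. For bounded $\Phi$, define the local level and local effective rank by
\[
\lambda(s)=\sup_f\frac{\|\Phi(f)\|_2}{1+\nu^{-2}|1-e^{j2\pi(f-s)}|^2},\qquad
r(s)=\frac1{\lambda(s)}\sup_f\frac{\Tr\Phi(f)}{1+\nu^{-2}|1-e^{j2\pi(f-s)}|^2}.
\]
Then $\lambda(s)\le\|\Phi\|_\infty$ and $1\le r(s)\le n$. If $\Phi$ is continuous and nonzero at $s$, these quantities tend to the norm and effective rank of $\Phi(s)$ as $\nu\to0$.

\begin{corollary}
\label{cor:local}
If $A$ is $(g,\nu)$-regular and $r\ge r(s)$, then
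\[
\epsilon_r(s,\delta)\le\lambda(s)\left(9\sqrt{g\beta_r(\delta)}+8g\beta_r(\delta)\right).
\]
Moreover, $\lambda(s)\le\|\Phi(s)\|_2+\frac\nu2\sum_k|k|\,\|R[k]\|_2$.
\end{corollary}

\begin{remark}
Let $\xi=\max\{\|A\|_2,\|A\|_F^2\}$. Under A1, the pointwise bound of \cite{lamperski} is $\|\Phi\|_\infty\max\{x,\sqrt x\}$, where $x=32\xi\log(2\cdot10^{2n}/\delta)\ge29\xi\beta_n(\delta)$. Since $T_n\preceq\|\Phi\|_\infty I$,
\[
\epsilon_n(s,\delta)\le\|\Phi\|_\infty\left(0.84\sqrt x+0.14x\right).
\]
So part 1) is always smaller, constants included. Under A2, the same calculation shows that it is smaller by a factor of at least $18$. Part 2) implies the worst-case bound of \cite{lamperski} up to an absolute factor, without the conditions imposed there on the norms of the diagonals of $A$.

The gain can be arbitrarily large. For example, let $\Phi(f)=|1-e^{j2\pi f}|^2\diag(1,2^{-2},\dots,n^{-2})$. Then $r(s)<2$ for every $n$, and $\lambda(0)\le\nu^2$, whereas $\|\Phi\|_\infty=4$.
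\end{remark}

For heavy-tailed data, fix $r\ge1$ and $\delta\in(0,1)$, and define
\begin{gather*}
L=\sum_k\max\left\{\|h[k]\|_2,\frac{\|h[k]\|_F}{\sqrt r}\right\},\qquad \kappa=N\max_{k,l}|A_{kl}|,\\
\gamma=\frac{\hat N\beta_r(\hat\delta)}{N},\qquad
\eta=\frac1N\left(\frac{rN}{\delta}\right)^{2/q},\qquad
\ell=\log\frac{6r}{\hat\delta}.
\end{gather*}
For the usual windows, $\kappa$ is bounded by a constant. The next theorem is proved in Appendix~\ref{app:heavy}.

\begin{theorem}
\label{thm:heavy}
Assume A3.
\begin{enumerate}
\item With probability at least $1-\delta$, for all $s$,
\[
\|\bD(s)\|_2\le C\epsilon_r(s,\hat\delta)+C_q\kappa\mu^2L^2\left[\eta+\left(\hat N^{-1/2}+\sqrt{\ell^3\eta}\right)(\sqrt\gamma+\gamma)\right].
\]
\item If $\ell^3\eta\le1$, then with probability at least $1-\delta$,
\[
\|\bD\|_\infty\le C_q\kappa\mu^2L^2\left(\sqrt\gamma+\gamma+\eta\right).
\]
\item Let $A$ have nonnegative diagonal and unit trace, let $r$ be an integer, and let $\delta\le1/(32\kappa)$. There is a white noise satisfying A3 with $L=1$ and $\mu=2$ for which
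\[
\Prob\left(\|\bD\|_\infty\ge c_q\kappa^{-2/q}\eta\right)\ge\delta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The first term in part 1) is the Gaussian bound times a constant that does not depend on the distribution of the noise. The bracket is $o(\sqrt\gamma+\gamma)$ when $\hat N\to\infty$, $\ell^3\eta\to0$, and $\eta=o(\sqrt\gamma)$.

For scalar signals, the heavy-tail terms in \cite[Prop.~4.3]{zhangwu}, \cite{li}, and \cite[Prop.~3.1]{wang} are at least of order $\hat N\eta$, and they require $q>4$. (In \cite{wang}, the inverse bandwidth plays the role of $\hat N$.) For linear processes, Theorem~\ref{thm:heavy} removes the factor $\hat N$ and permits an infinite fourth moment. Those papers and \cite{zheng1,zheng2} also cover nonlinear processes, which are not treated here.
\end{remark}

\section{Error Bounds for Specific Estimators}
\label{sec:classical}

This section computes $g$, $\nu$, and $\kappa$ for the classical methods and then optimizes the window length. In each case $\hat N=M$. The proofs are in Appendix~\ref{app:specific}.

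\subsection{Blackman-Tukey Estimators}

Here $A_{kl}=w[k-l]/N$, where $w$ is even, $|w[k]|\le1$, and $w[k]=0$ for $|k|\ge M$, with $M\le N$. Thus $\kappa\le1$. Theorems~\ref{thm:main} and~\ref{thm:heavy} apply to any such window. Corollary~\ref{cor:local} becomes explicit for windows of bounded slope, such as the triangular, Hann, and Blackman windows.

\begin{proposition}
\label{prop:BT}
Suppose that $|w[k]-w[k-1]|\le c_w/M$ for all $k$, where $c_w\ge1$. Then $A$ is $(2M/N,\,2c_w/\sqrt M)$-regular.
\end{proposition}

\subsection{Bartlett and Welch Estimators}

Let $N=(S-1)K+M$ and let $v\in\R^M$ be a unit vector. The Welch estimator has $A=VV^\top/S$, where the $S$ columns of $V$ are copies of $v$ shifted by $0,K,\dots,(S-1)K$ and padded with zeros.

\begin{proposition}
\label{prop:welch}
The matrix $A$ is $(g,\nu)$-regular with $g=(1+M/K)/S$ and $\nu=|\nabla v|$. Also, $\kappa\le Ng\max_kv[k]^2$.
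\end{proposition}

The Bartlett estimator has constant $v$ and $K=M$. It satisfies $g=2M/N$, $\nu=\sqrt{2/M}$, and $\kappa=1$. By the \emph{Hann-Welch} estimator we mean $v[k]\propto\sin^2(\pi k/M)$, with $M$ even and $K=M/2$. It satisfies $g\le3M/N$, $\nu\le C/M$, and $\kappa\le C$.

\subsection{Optimal Rates}

For $\alpha\in(0,2]$ and a positive integer $r$, let $\mathcal H(\alpha,r)$ contain the impulse responses, of any dimensions, with
\[
\sum_k(1+|k|)^\alpha\max\left\{\|h[k]\|_2,\|h[k]\|_F/\sqrt r\right\}\le2 .
\]
Suppose that $N\ge4$ and $d:=r+\log N\le N$. Set
\[
\psi=(d/N)^{\frac{\alpha}{2\alpha+1}},\qquad M=2\left\lceil\tfrac12(N/d)^{\frac1{2\alpha+1}}\right\rceil .
\]
Let $\hPhi$ be the Hann-Welch estimator with this $M$. If $\alpha\le1$, it may also be the Bartlett estimator. Samples after the last complete segment are discarded.

\begin{theorem}
\label{thm:minimax}
Consider linear processes with $h\in\mathcal H(\alpha,r)$.
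\begin{enumerate}
\item Let $\delta\in[1/N,1)$. Under A2, $\|\hPhi-\Phi\|_\infty\le C\sigma^2\psi$ with probability at least $1-\delta$. Under A3, the same holds with the bound $C_q\mu^2\psi$, provided that $\eta\le\min\{\psi,(\log N)^{-3}\}$.
\item For every estimator $\tilde{\rv\Phi}$, quadratic or not, some Gaussian process in the class has $\Prob(\|\tilde{\rv\Phi}-\Phi\|_\infty\ge c\psi)\ge1/4$.
\item Fix $\alpha$, $r$, $q$, and $\mu\ge2$. As $N\to\infty$, the error $\|\hPhi-\Phi\|_\infty$ is $O(\psi)$ in probability, uniformly over the processes in the class that satisfy A3, if and only if
\[
q\ge\frac{4\alpha+2}{\alpha+1}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For scalar Gaussian signals, the rate $(N^{-1}\log N)^{\alpha/(2\alpha+1)}$ is known; see \cite{cai}. Theorem~\ref{thm:minimax} adds the dependence on effective rank and the moment threshold. For $\alpha=1$ the threshold is $q=3$. By comparison, the $\tilde O(N^{-1/3})$ Bartlett bound of \cite{lamperski} assumes sub-Gaussian noise, and a heavy-tail term of order $\hat N\eta$ would require $q\ge6$.
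\end{remark}

\section{Conclusion}
\label{sec:conc}

The fluctuations of quadratic spectrum estimators are controlled by the local level and effective rank of the spectrum, at all frequencies at once. For linear processes, the main cost of heavy tails is a term that does not depend on the window length. Several questions remain open. The constants in Theorem~\ref{thm:main} are not claimed to be optimal, and those in Theorem~\ref{thm:heavy} were not computed. The remainder in Theorem~\ref{thm:heavy} is not local in frequency. Extensions to nonlinear processes and to estimated means would also be useful.

\appendices

\section{Concentration for Normalized Data Matrices}
\label{app:conc}

\subsection{Preliminaries}

For an integrable $\rv z\ge0$, the conditional value at risk has two standard representations \cite{follmer}:
\begin{equation}
\label{eq:cvar}
\cC_\delta(\rv z)=\inf_{x\in\R}\left\{x+\delta^{-1}\E(\rv z-x)_+\right\}
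=\sup\left\{\E[\rv\varrho\rv z]:0\le\rv\varrho\le\delta^{-1},\ \E\rv\varrho=1\right\}.
\end{equation}
It is monotone, subadditive, and positively homogeneous. It satisfies
\begin{equation}
\label{eq:cvarprop}
\E\rv z\le\cC_\delta(\rv z)\le\delta^{-1}\E\rv z,\qquad \Prob(\rv z>\cC_\delta(\rv z))\le\delta .
\end{equation}
For a random matrix, write $\cC_\delta(\bZ)=\cC_\delta(\|\bZ\|_2)$. Write $\bZ\preceq_{cx}\bZ'$ if $\E F(\bZ)\le\E F(\bZ')$ for every convex $F$. By \eqref{eq:cvar}, this implies $\cC_\delta(\bZ)\le\cC_\delta(\bZ')$.

In all three settings, $\bY=\sum_a\bz_aG_a$ with deterministic real matrices $G_a$ and independent standardized $\bz_a$. Under A1, the sum is finite and $\bz_a=\bg_a$. For a linear process, $a=(i,l)$, and the $k$th column of $G_a$ is $h_i[k-l]$, the $i$th column of $h[k-l]$.

Fix $r$ and drop it from $T_r$ and $J_r$. Set $B_a=G_aT^{-1/2}$ and $\bX=\sum_a\bz_aB_a$, so that $\hPhi(s)=\bX J(s)\bX^\top$. For a complex vector $w$,
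\[
\E\left[\bY ww^\star\bY^\top\right]=\int\Big|\sum_kw_ke^{j2\pi fk}\Big|^2\Phi(f)\,df .
\]
This matrix has norm at most $w^\star Tw$ and trace at most $r\,w^\star Tw$. Hence, for complex $u,w$ and real $x$,
\begin{equation}
\label{eq:var}
\sum_a|u^\star B_aw|^2\le|u|^2|w|^2,\qquad
\sum_a|B_aw|^2\le r|w|^2,\qquad
\Big\|\sum_ax_aB_a\Big\|_2\le|x| .
\end{equation}
The third inequality follows from the first by Cauchy-Schwarz.

For the upper bounds, it suffices to treat finite sums over $a$. Indeed, \eqref{eq:var} holds for every partial sum, with the same $T$. The partial sums converge to $\bY$ in $L_2$, so the associated errors converge to $\bD$ in $L_1$, in the norm $\|\cdot\|_\infty$. Bounds on $\cC_\delta$ and on probabilities of strict exceedance both pass to this limit.

We split $\bD=\bQ+\bP$ into off-diagonal and diagonal parts:
\[
\bQ(s)=\sum_{a\ne a'}\bz_a\bz_{a'}G_aA_sG_{a'}^\top,\qquad
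\bP(s)=\sum_a(\bz_a^2-1)G_aA_sG_a^\top .
\]

\subsection{The Gaussian Case}

Up to constants, the next lemma follows from Lata{\l}a's bound on Gaussian matrices \cite{latala}. We obtain constants for complex matrices by the smoothing argument of \cite{catoni,zhivotovskiy,adenali}.

\begin{lemma}
\label{lem:linear}
Let $\bX=\sum_a\bg_aB_a$, and let $W$ be a complex matrix with $N$ rows. Then
\[
\E\|\bX W\|_2\le1.56\left(\|W\|_F+\sqrt r\|W\|_2\right),\qquad
\left(\E\|\bX W\|_2^2\right)^{1/2}\le1.14\|W\|_F+3\sqrt r\|W\|_2 .
\]
\end{lemma}

\begin{IEEEproof}
Normalize so that $\|W\|_2=1$, and put $F=\|W\|_F$. Fix $p,p'>0$. Let $\pi_{u,v}$ be the law of $(u+\rv z/\sqrt p,\,v+\rv z'/\sqrt{p'})$, where the real and imaginary parts of $\rv z$ and $\rv z'$ are independent standard Gaussian vectors. For unit vectors $u,v$, its relative entropy with respect to $\pi_{0,0}$ is $(p+p')/2$.

The variable $\bZ(x,y)=\re(x^\star\bX Wy)$ is Gaussian with variance $V(x,y)=\sum_a(\re x^\star B_aWy)^2$. Its average under $\pi_{u,v}$ is $\bZ(u,v)$. By \eqref{eq:var}, applied to $Wv$ and to the columns of $W$,
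\[
\int V\,d\pi_{u,v}=V(u,v)+\sum_a\left(\frac{|B_aWv|^2}{p}+\frac{|W^\star B_a^\top u|^2}{p'}+\frac{2\|B_aW\|_F^2}{pp'}\right)
\le1+\frac rp+\frac{F^2}{p'}+\frac{2rF^2}{pp'}=:\bar V .
\]
For $\theta>0$, the Donsker-Varadhan inequality gives, for all unit $u,v$,
\[
\theta\bZ(u,v)-\frac{\theta^2\bar V}2\le\frac{p+p'}2+\log\int e^{\theta\bZ-\theta^2V/2}\,d\pi_{0,0}.
\]
The integral has expectation $1$. Maximize over $u,v$, take expectations using Jensen's inequality, and optimize over $\theta$. This yields $(\E\|\bX W\|_2)^2\le(p+p')\bar V$. Setting $p'=\tau p$ and optimizing over $p$ gives
\[
(\E\|\bX W\|_2)^2\le(1+\tau^{-1})F^2+(1+\tau)r+2F\sqrt{2(1+\tau)(1+\tau^{-1})r}.
\]
For $\tau=1$, the right side is at most $(1+\sqrt2)(F+\sqrt r)^2$, which proves the first claim. For $\tau=7/2$, it equals $(3F/\sqrt7+3\sqrt r)^2-4.5r$. By \eqref{eq:var}, $\|\bX W\|_2$ is $1$-Lipschitz in $(\bg_a)$, so its variance is at most $1$. The second claim follows.
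\end{IEEEproof}

Reducing a Gaussian quadratic form to linear ones is standard; see, e.g., \cite{alm}.

\begin{lemma}
\label{lem:gauss}
If $\bz_a=\bg_a$, then $\cC_\delta(\bD(s))\le\epsilon_r(s,\delta)$.
\end{lemma}

\begin{IEEEproof}
Write $J=J(s)$ and $t=\log(1/\delta)$, and let $\bX'$ be an independent copy of $\bX$. The pair $(\bX\pm\bX')/\sqrt2$ has the same law as $(\bX,\bX')$. So $\bX J\bX^\top-\bX'J\bX'^\top$ has the law of $\bX J\bX'^\top+\bX'J\bX^\top$. Jensen's inequality, Lemma~\ref{lem:linear}, and $\E\|\bX'J\|_F^2\le r\|J\|_F^2$ give
\[
\E\|\bD(s)\|_2\le2\E\|\bX J\bX'^\top\|_2
\le3.12\,\E\left[\|\bX'J\|_F+\sqrt r\|\bX'J\|_2\right]
\le6.68\sqrt r\|J\|_F+9.36r\|J\|_2 .
\]
By \eqref{eq:var}, shifting the vector $(\bg_a)$ by $x$ increases $\|\bD(s)\|_2$ by at most $2|x|\,\|\bX J\|_2+|x|^2\|J\|_2$.

Take a density $\rv\varrho$ as in \eqref{eq:cvar}. By conditioning, we may assume that it is a function of $(\bg_a)$. Its relative entropy is at most $t$. By Talagrand's transportation inequality \cite{talagrand}, the tilted law is that of $(\bg_a)+\rv x$ for a coupling with $\E|\rv x|^2\le2t$. Therefore
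\begin{align*}
\cC_\delta(\bD(s))&\le\E\|\bD(s)\|_2+2\sqrt{2t}\left(1.14\|J\|_F+3\sqrt r\|J\|_2\right)+2t\|J\|_2\\
&\le\left(6.68\sqrt r+3.23\sqrt t\right)\|J\|_F+\left(9.36r+6\sqrt{2rt}+2t\right)\|J\|_2 .
\end{align*}
The first coefficient is at most $4.5\sqrt{5r+t}$, because $6.68^2/5+3.23^2<4.5^2$. The second is at most $4(5r+t)$, because $6\sqrt{2rt}\le9r+2t$.
\end{IEEEproof}

\subsection{The Sub-Gaussian Case}

\begin{lemma}
\label{lem:subg}
Under A2, $\cC_\delta(\bD(s))\le7\sigma^2\epsilon_r(s,\delta)$.
\end{lemma}

\begin{IEEEproof}
We use two scalar comparisons:
\begin{equation}
\label{eq:cx}
\bz_a\preceq_{cx}\sqrt{\pi/2}\,\sigma\bg,\qquad \bz_a^2-1\preceq_{cx}3.8\sigma^2(\bg^2-1).
\end{equation}
The first is the main result of \cite{yzhang}, and it holds whenever the moment generating function is bounded as in A2. In the second, both sides have mean zero. So it suffices to show that, for all $x$,
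\[
\E(\bz_a^2-1-x)_+\le3.8\sigma^2\chi\left(\frac{x}{3.8\sigma^2}\right),\qquad\text{where }\chi(z)=\E(\bg^2-1-z)_+ .
\]
The density of $\bg^2$ is log-convex, so $\chi$ is log-convex on $(-1,\infty)$. Since $\chi(0)=0.4839\ldots$ and $\chi'(0)=-0.3173\ldots$, we have $\chi(z)\ge0.48e^{-0.66z}$ for $z\ge0$.

For $x\ge0$, the right side is thus at least $1.8\sigma^2e^{-0.2x/\sigma^2}$. Integrating $\Prob(\bz_a^2>y)\le2e^{-y/(2\sigma^2)}$ and using $\E\bz_a^2\le\sigma^2$ bounds the left side by
\[
\sigma^2\min\left\{1,4e^{-x/(2\sigma^2)}\right\}\le4^{0.4}\sigma^2e^{-0.2x/\sigma^2},
\]
and $4^{0.4}<1.8$. For $-1\le x<0$, the left side is at most $1$ and the right side is at least $1.8$. For $x<-1$, the left side equals $-x$, and Jensen's inequality applies. This proves \eqref{eq:cx}.

Let $\bD^g=\bQ^g+\bP^g$ be the error at frequency $s$ with $\bg_a$ in place of $\bz_a$, and write $\epsilon=\epsilon_r(s,\delta)$. The matrix $\bP^g$ is the conditional expectation of $\bD^g$ given $(|\bg_a|)$. So Lemma~\ref{lem:gauss} gives $\cC_\delta(\bP^g)\le\epsilon$, and then $\cC_\delta(\bQ^g)\le2\epsilon$. Now $\bQ$ is affine in each $\bz_a$, and $\bP$ is affine in each $\bz_a^2-1$. Applying \eqref{eq:cx} one variable at a time yields
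\[
\cC_\delta(\bD(s))\le\tfrac\pi2\sigma^2\cC_\delta(\bQ^g)+3.8\sigma^2\cC_\delta(\bP^g)\le7\sigma^2\epsilon .
\]
\end{IEEEproof}

\subsection{From One Frequency to All Frequencies}

Interpolating from a uniform grid introduces an error that scales with the peak of the spectrum. The next lemma avoids this by adapting the grid to the process.

\begin{lemma}
\label{lem:uniform}
For any $\bY$ with finite second moments, with probability at least $1-\delta$,
\[
\|\bD(s)\|_2\le1.1\,\cC_{\hat\delta}(\bD(s))\quad\text{for all } s .
\]
\end{lemma}

\begin{IEEEproof}
The real span of the matrices $A_s$ has dimension $p\le2\hat N-1$. For $W$ in this span and a fixed $\varepsilon>0$, set
\[
\bD[W]=\bY W\bY^\top-\E[\bY W\bY^\top],\qquad \mathcal N(W)=\cC_{\hat\delta}(\bD[W])+\varepsilon\|W\|_F .
\]
Then $\mathcal N$ is a norm. John's theorem provides a Euclidean norm with $|W|_e\le\mathcal N(W)\le\sqrt p\,|W|_e$. Let $E_1,\dots,E_p$ be an orthonormal basis for it.

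Consider the curve $W(s)=A_s/|A_s|_e$ on the unit sphere. A nonzero linear functional of $A_s$ is a nonzero trigonometric polynomial, with at most $2(\hat N-1)$ zeros per period. By Crofton's formula, the length of a spherical curve is $\pi$ times its mean number of intersections with a uniformly random hyperplane through the origin. So the length is at most $2\pi(\hat N-1)$. Hence there are at most $1+20\pi(\hat N-1)p$ points on the curve such that every $W(s)$ lies within distance $1/(20p)$ of one of them.

These points and the basis together number at most $126\hat N^2$. By \eqref{eq:cvarprop}, all of them satisfy $\|\bD[W]\|_2\le\mathcal N(W)$ with probability at least $1-\delta$. On this event, write $W(s)=W_0+\sum_ix_iE_i$, where $W_0$ is one of the points and $|x|\le1/(20p)$. Then
\[
\|\bD[W(s)]\|_2\le\mathcal N(W_0)+p|x|\le\mathcal N(W(s))+2p|x|\le1.1\,\mathcal N(W(s)),
\]
because $\mathcal N(W(s))\ge1$. Multiplying by $|A_s|_e$ gives $\|\bD(s)\|_2\le1.1(\cC_{\hat\delta}(\bD(s))+\varepsilon\|A\|_F)$ for all $s$. These last events are nested in $\varepsilon$, so we may let $\varepsilon\downarrow0$.
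\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\subsection{Proofs of 1) and 2)}

Lemmas~\ref{lem:gauss} and~\ref{lem:subg} give $\cC_\delta(\bD(s))\le c_0\epsilon_r(s,\delta)$ for all $r$, $s$, and $\delta$. Part 1) follows from \eqref{eq:cvarprop}, and part 2) follows from Lemma~\ref{lem:uniform}.

\subsection{Proof of 3)}

Normalize so that $\|\Sigma\|_2=1$, which gives $\phi_r=\phi$. Then $\bX$ has independent $N(0,\Sigma)$ columns. Write $J=J(s)\succeq0$ and $t=\log(1/\delta)$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\re J$. Since $\re J=(J+\bar J)/2\succeq J/2$, we have $\lambda_1\ge\|J\|_2/2$ and $|\lambda|\ge\|J\|_F/2$.

Diagonalize $\re J$ and rotate as in Lemma~\ref{lem:gauss}. The difference of two independent copies of $\re\bD(s)$ then has the law of
\[
\bZ=\sum_k\lambda_k\left(\rv x_k\rv z_k^\top+\rv z_k\rv x_k^\top\right),
\]
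where the $\rv x_k,\rv z_k$ are independent $N(0,\Sigma)$ vectors. Thus $\Prob(\|\bD(s)\|_2\ge x)\ge\frac12\Prob(\|\bZ\|_2\ge2x)$.

We use two facts. First, a nonnegative polynomial of degree at most four in Gaussian variables is at least half its mean with probability at least $c$. This follows from hypercontractivity and the Paley-Zygmund inequality. Second, $\Prob(|\bg|\ge\sqrt t/2)\ge c\delta^{1/4}$. Let $u$ be a unit vector with $\Sigma u=u$.
\begin{itemize}
\item Since $\E|\bZ u|^2=(2r+2)|\lambda|^2$, we have $\|\bZ\|_2\ge\sqrt r|\lambda|$ with probability at least $c$.
\item The first summand of $\bZ$ has norm at least $\lambda_1|\rv x_1||\rv z_1|$. The rest of the sum is symmetric and independent of it, so $\|\bZ\|_2$ is at least this large with conditional probability at least $1/2$. Hence $\|\bZ\|_2\ge cr\lambda_1$ with probability at least $c$.
\item The variable $u^\top\bZ u$ has the law of $2\bg(\sum_k\lambda_k^2\bg_k^2)^{1/2}$. Hence each of the bounds $\|\bZ\|_2\ge c\sqrt t|\lambda|$ and $\|\bZ\|_2\ge ct\lambda_1$ holds with probability at least $c\sqrt\delta$.
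\end{itemize}
The largest of these four thresholds is at least $c\,\epsilon_r(s,\delta)$. So $\Prob(\|\bD(s)\|_2\ge c\,\epsilon_r(s,\delta))\ge c\sqrt\delta$, which is at least $\delta$ when $\delta$ is below an absolute constant.
\hfill\IEEEQED

\subsection{Proof of Corollary~\ref{cor:local}}

For $r\ge r(s)$, we have $\phi_r(f)\le\lambda(s)(1+\nu^{-2}|1-e^{j2\pi(f-s)}|^2)$. Let $E$ be the matrix obtained by stacking $I$ on top of $\nabla/\nu$. Parseval's identity gives $|T^{1/2}D(-s)x|^2\le\lambda(s)|Ex|^2$ for all complex $x$. So $T^{1/2}D(-s)=\sqrt{\lambda(s)}\,WE$ for some $W$ with $\|W\|_2\le1$, and
\[
J(s)=\lambda(s)\,W(EAE^\top)W^\star .
\]
Each of the four blocks of $EAE^\top$ has spectral norm at most $g$ and Frobenius norm at most $\sqrt g$. Hence $\|J(s)\|_2\le2g\lambda(s)$ and $\|J(s)\|_F\le2\sqrt g\lambda(s)$, which proves the first claim.

For the second, put $x=|1-e^{j2\pi(f-s)}|$. Then $\|\Phi(f)-\Phi(s)\|_2\le x\sum_k|k|\,\|R[k]\|_2$ and $x/(1+x^2/\nu^2)\le\nu/2$.
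\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:heavy}}
\label{app:heavy}

\subsection{A Comparison for Heavy-Tailed Matrix Series}

Stahl's theorem \cite{stahl} states that for Hermitian matrices $H_0,H_1$, there is a nonnegative measure $\pi$ on $[-\|H_1\|_2,\|H_1\|_2]$ such that
\begin{equation}
\label{eq:stahl}
\Tr e^{H_0+zH_1}=\int e^{zx}\,d\pi(x)\quad\text{for all } z\in\R .
\end{equation}
The idea of using \eqref{eq:stahl} for Gaussian comparison is due to Tropp \cite{tropp}. The version below has no dependence on the ambient dimension. It also uses one truncation for a whole family of series, so that the size of the family enters only through a logarithm.

\begin{lemma}
\label{lem:heavy}
Let the $\bz_a$ be as in A3, and let $\cS$ be a finite set. Let $\bM_{a,s}$, $s\in\cS$, be complex random matrices independent of $(\bz_a)$. Suppose that $\rv m_s,\rv v_s$ are functions of these matrices such that, for all real $x$,
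\[
\E_{\bg}\Big\|\sum_a\bg_a\bM_{a,s}\Big\|_2\le\rv m_s,\qquad
\Big\|\sum_ax_a\bM_{a,s}\Big\|_2\le\rv v_s|x|,\qquad
\sum_a\|\bM_{a,s}\|_F^2\le r\rv m_s^2 .
\]
Let $\ell\ge\log(6r|\cS|/\delta)$, and set
\[
\bU=\max_s\left(\rv m_s+\sqrt\ell\,\rv v_s\right),\qquad
\rv w_a=\max_s\|\bM_{a,s}\|_2,\qquad
\rho=\mu\Big(\delta^{-1}\sum_a\E\rv w_a^q\Big)^{1/q}.
\]
Then $\cC_\delta\left(\max_s\|\sum_a\bz_a\bM_{a,s}\|_2\right)\le7\,\cC_\delta(\bU)+6\ell\rho$.
\end{lemma}

\begin{IEEEproof}
Assume $0<\rho<\infty$, since the other cases are trivial. Let $\bar\bz_a$ be $\bz_a1\{|\bz_a|\rv w_a\le\rho\}$ minus its conditional mean given the matrices. Then
\[
\E\sum_a|\bz_a-\bar\bz_a|\rv w_a\le2\mu^q\rho^{1-q}\sum_a\E\rv w_a^q=2\delta\rho .
\]
By \eqref{eq:cvarprop}, replacing $\bz_a$ with $\bar\bz_a$ changes the quantity to be bounded by at most $2\rho$.

Condition on the matrices. Set $\bZ_s=\sum_a\bar\bz_a\bM_{a,s}$, $\rv\Gamma_s=\sum_a\bg_a\bM_{a,s}$, and $\theta=(2\rho+\bU/\ell)^{-1}$. If $|x|\le\theta\rv w_a$, then $|x\bar\bz_a|\le1$, and so
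\[
\E e^{x\bar\bz_a}\le1+x^2\le\E e^{\sqrt2x\bg}.
\]
Apply \eqref{eq:stahl} to the Hermitian dilations $\left[\begin{smallmatrix}0&M\\M^\star&0\end{smallmatrix}\right]$ of the matrices $\theta\bM_{a,s}$. It shows that replacing one $\bar\bz_a$ by $\sqrt2\bg_a$ cannot decrease the expected trace exponential. Replace all of them in turn. The nonzero eigenvalues of a dilation are plus and minus the singular values $\sigma_i$, so subtracting the dimension from both traces gives
\[
\E\cosh(\theta\|\bZ_s\|_2)-1\le\E\sum_i\left(\cosh\big(\sqrt2\theta\sigma_i(\rv\Gamma_s)\big)-1\right)
\le\E\left[\theta^2\|\rv\Gamma_s\|_F^2\,e^{\sqrt2\theta\|\rv\Gamma_s\|_2}\right].
\]
We have $\E\|\rv\Gamma_s\|_F^4\le3r^2\rv m_s^4$. Gaussian concentration gives $\E e^{x\|\rv\Gamma_s\|_2}\le e^{x\rv m_s+x^2\rv v_s^2/2}$ for $x\ge0$. Cauchy-Schwarz and the bound $\theta^2\rv m_s^2\le e^{\theta\rv m_s}$ now yield
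\[
\E e^{\theta\|\bZ_s\|_2}\le6r\,e^{3\theta\rv m_s+2\theta^2\rv v_s^2}\le6r\,e^{5\theta\bU}.
\]
Sum over $s$, and use $y_+\le e^{\theta y}/\theta$ together with $5\bU+\ell/\theta=6\bU+2\ell\rho$. Still conditionally on the matrices,
\[
\E\left(\max_s\|\bZ_s\|_2-6\bU-2\ell\rho\right)_+\le\delta/\theta\le\delta(2\rho+\bU).
\]
Subadditivity and \eqref{eq:cvarprop} give $\cC_\delta(\max_s\|\bZ_s\|_2)\le7\,\cC_\delta(\bU)+2\ell\rho+2\rho$. Since $\ell\ge1$, the lemma follows.
\end{IEEEproof}

\subsection{The Off-Diagonal Part}

Write $\beta=\beta_r(\hat\delta)$, so that $r,\ell\le\beta$. We have $\phi_r\le L^2$ and hence $\|T\|_2\le L^2$. The rows of $A$ have norm at most $\kappa\sqrt{2\hat N}/N$, and $\|A\|_2\le2\kappa\hat N/N$. Thus
\begin{equation}
\label{eq:global}
\epsilon_r(s,\hat\delta)\le8\kappa L^2(\sqrt\gamma+\gamma).
\end{equation}
Since $\sum_i|h_i[p]|^q\le\|h[p]\|_2^{q-2}\|h[p]\|_F^2$, Minkowski's inequality gives, for any nonnegative sequence $\omega$,
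\begin{equation}
\label{eq:mink}
\sum_{i,l}\Big(\sum_p|h_i[p]|\,\omega_{l+p}\Big)^q\le rL^q\sum_k\omega_k^q .
\end{equation}
In particular, if the $k$th row of each matrix $W_s$ has norm at most $\omega_k$, then
\begin{equation}
\label{eq:spike}
\sum_a\max_s\|G_aW_s\|_F^q\le rL^q\sum_{k=0}^{N-1}\omega_k^q .
\end{equation}

Set $\Theta(s)=\epsilon_r(s,\hat\delta)+\Theta_0$, where $\Theta_0=C_q\kappa\mu^2L^2\sqrt{\ell^3\eta\gamma}$ with $C_q$ sufficiently large. Divide $[-\frac12,\frac12]$ into $63\hat N^2$ equal closed intervals, and let $\cS$ contain a minimizer of $\Theta$ from each. We claim that
\begin{equation}
\label{eq:claim}
\cC_{\delta/2}\left(\max_{s\in\cS}\frac{\|\bQ(s)\|_2}{\Theta(s)}\right)
\le4\,\cC_{\delta/2}\left(\max_{s\in\cS}\frac{\|\bX J(s)\bX'^\top\|_2}{\Theta(s)}\right)\le C,
\end{equation}
where primes on random variables denote independent copies.

The first inequality is the usual decoupling argument \cite[Sec.~6.1]{vershynin}. For a uniformly random set of indices $I$, $\bQ$ is four times the average of its partial sum over $a\in I$, $a'\notin I$. For fixed $I$, that partial sum has the same law as the conditional expectation of $\bX J(\cdot)\bX'^\top$ given $(\bz_a)_{a\in I}$ and $(\bz'_a)_{a\notin I}$. Jensen's inequality then applies.

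For the second inequality, we use Lemma~\ref{lem:heavy} three times at level $\delta/2$. The condition on $\ell$ holds because $|\cS|\le63\hat N^2$. Note that
\[
\sqrt{\eta\gamma}=(rN/\delta)^{1/q}\sqrt{\hat N\beta}/N .
\]

\emph{First application.} Take $\bM_{a,s}=B_aW_s$ with $W_s=\sqrt\beta J(s)/\Theta(s)$. By Lemma~\ref{lem:linear} and \eqref{eq:var}, the hypotheses hold with
\begin{equation}
\label{eq:params}
\rv m_s=1.56\left(\|W_s\|_F+\sqrt r\|W_s\|_2\right),\qquad \rv v_s=\|W_s\|_2 .
\end{equation}
Thus $\bU\le C$. We have $B_aJ(s)=G_aA_sT^{1/2}$, and the rows of $A_sT^{1/2}$ have norm at most $\kappa L\sqrt{2\hat N}/N$. So \eqref{eq:spike} gives $\rho\le2\kappa\mu L^2\sqrt{\eta\gamma}/\Theta_0\le1/\ell$.

\emph{Second application.} Take $\bM_{a,s}$ to be $B_aJ(s)/\Theta(s)$ rearranged as a column vector. By \eqref{eq:var}, the hypotheses hold with $\rv v_s=\|J(s)\|_F/\Theta(s)$ and $\rv m_s=\sqrt r\,\rv v_s$. Again $\bU\le C$ and $\rho\le1/\ell$. Together, the two applications show that
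\begin{equation}
\label{eq:stage}
\cC_{\delta/2}\left(\max_{s\in\cS}\frac{\|\bX'J(s)\|_F+\sqrt\beta\,\|\bX'J(s)\|_2}{\Theta(s)}\right)\le C .
\end{equation}

\emph{Third application.} Take $\bM_{a,s}=B_aW_s$ with $W_s=J(s)\bX'^\top/\Theta(s)$. By \eqref{eq:params} and \eqref{eq:stage}, $\cC_{\delta/2}(\bU)\le C$. To bound $\rho$, note that $B_aJ(s)\bX'^\top=G_aA_s\bY'^\top$. For $s\in\cS$, the $k$th row of $A_s\bY'^\top$ has norm at most
\[
\rv\omega_k=\sum_p\max_{s\in\cS}\Big|\sum_{i,l}A_{kl}e^{j2\pi sl}h_i[p]\,\bz_i'[l-p]\Big| .
\]
For each $p$, symmetrize with independent random signs $\rv\varepsilon_a$. Conditionally on $\bz'$, bound the maximum by the $\ell_{q'}$ norm over $\cS$, where $q'=q+\log|\cS|$. Then apply the Khintchine-Kahane inequality $\|\sum_a\rv\varepsilon_ax_a\|_{L_{q'}}\le\sqrt{q'}(\sum_a|x_a|^2)^{1/2}$. Since $|\cS|^{1/q'}\le e$,
\[
\|\rv\omega_k\|_{L_q}\le2e\sqrt{q'}\sum_p\Big\|\sum_{i,l}A_{kl}^2|h_i[p]|^2\bz_i'[l-p]^2\Big\|_{L_{q/2}}^{1/2}
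\le C_q\kappa\mu L\frac{\sqrt{\ell r\hat N}}{N}.
\]
Now \eqref{eq:spike} gives $\rho\le C_q\kappa\mu^2L^2\sqrt{\ell\eta\gamma}/\Theta_0$, which is at most $1/\ell$ by the choice of $\Theta_0$. This proves \eqref{eq:claim}.

Each $s$ lies within $1/(63\hat N^2)$ of a point $s'\in\cS$ with $\Theta(s')\le\Theta(s)$. Bernstein's inequality for trigonometric polynomials gives $\|\bQ(s)-\bQ(s')\|_2\le2\pi\hat N|s-s'|\,\|\bQ\|_\infty$. So, with probability at least $1-\delta/2$,
\[
\|\bQ(s)\|_2\le C\Theta(s)+\frac{\|\bQ\|_\infty}{10\hat N}\quad\text{for all } s .
\]
Taking suprema shows that $\|\bQ\|_\infty\le C\sup_s\Theta(s)$. Substituting this back and using \eqref{eq:global},
\begin{equation}
\label{eq:off}
\|\bQ(s)\|_2\le C\epsilon_r(s,\hat\delta)+C\Theta_0+C\kappa L^2(\sqrt\gamma+\gamma)/\hat N\quad\text{for all } s .
\end{equation}

\subsection{The Diagonal Part}

This part needs no frequency grid. Extend $A$ by zeros. For real coefficients $x_a=x_{i,l}$,
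\begin{equation}
\label{eq:expand}
\sum_ax_aG_aA_sG_a^\top=\sum_{p,p'}e^{-j2\pi s(p-p')}h[p]\diag(\xi^{p,p'})h[p']^\top,\qquad
\xi_i^{p,p'}=\sum_lA_{l+p,l+p'}x_{i,l}.
\end{equation}
Each sum over $l$ has at most $N$ nonzero coefficients, all bounded by $\kappa/N$.

First let $2<q\le4$, and take $x_a=\bz_a^2-1$. The von Bahr-Esseen inequality \cite{bahr} states that $\E|\sum\rv z_l|^{q/2}\le2\sum\E|\rv z_l|^{q/2}$ for independent centered $\rv z_l$. It gives $\|\rv\xi_i^{p,p'}\|_{L_{q/2}}\le4\kappa\mu^2N^{2/q-1}$.

For unit vectors $u,v$, the weights $|u^\star h_i[p]|\,|v^\star h_i[p']|$ sum to at most $\|h[p]\|_2\|h[p']\|_2$. H\"older's inequality with these weights shows that
\[
\|h[p]\diag(\xi)h[p']^\top\|_2^{q/2}\le\left(\|h[p]\|_2\|h[p']\|_2\right)^{q/2-1}\sum_i|\xi_i|^{q/2}|h_i[p]|\,|h_i[p']| .
\]
Take expectations, use $\sum_i|h_i[p]|\,|h_i[p']|\le\|h[p]\|_F\|h[p']\|_F$, and sum the $L_{q/2}$ norms over $p,p'$. The result is
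\begin{equation}
\label{eq:diagmom}
\big\|\,\|\bP\|_\infty\big\|_{L_{q/2}}\le4\kappa\mu^2L^2(rN)^{2/q}/N .
\end{equation}
By Markov's inequality, $\|\bP\|_\infty\le8\kappa\mu^2L^2\eta$ with probability at least $1-\delta/2$.

Now let $q>4$. We use the Fuk-Nagaev inequality of \cite{einmahl}. For independent centered $\bZ_a$ in a separable Banach space and $x>0$,
\[
\Prob\left(\Big\|\sum_a\bZ_a\Big\|\ge2\E\Big\|\sum_a\bZ_a\Big\|+x\right)\le e^{-x^2/(3\Lambda^2)}+C_qx^{-q/2}\sum_a\E\|\bZ_a\|^{q/2}.
\]
Here $\Lambda^2$ is the largest variance of a unit-norm linear functional of the sum. Apply this to the summands of $\bP$, in the norm $\|\cdot\|_\infty$. The three parameters are bounded as follows.
\begin{itemize}
\item Inequality \eqref{eq:diagmom} with $q=4$ gives $\E\|\bP\|_\infty\le4\kappa\mu^2L^2\sqrt{r/N}$.
\item If $|x|\le1$ in \eqref{eq:expand}, then $|\xi_i^{p,p'}|\le\kappa/\sqrt N$. Hence $\Lambda\le\kappa\mu^2L^2/\sqrt N$.
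\item We have $\|G_aA_sG_a^\top\|_2\le\frac\kappa N(\sum_{k=0}^{N-1}|h_i[k-l]|)^2$. So \eqref{eq:mink} gives $\sum_a\E\|\bZ_a\|^{q/2}\le rN(2\kappa\mu^2L^2/N)^{q/2}$.
\end{itemize}
Thus, for every $q>2$, with probability at least $1-\delta/2$,
\begin{equation}
\label{eq:diag}
\|\bP\|_\infty\le C_q\kappa\mu^2L^2\left(\eta+\sqrt{\beta/N}\right).
\end{equation}

\subsection{Proofs of 1), 2), and 3)}

Since $\beta/N=\gamma/\hat N$, adding \eqref{eq:off} and \eqref{eq:diag} proves 1). Part 2) then follows from \eqref{eq:global}.

For 3), let $\rv y[k]=\bz[k]\in\R^r$, so that $L=1$. Put $p=4\kappa\delta/(rN)\le1/(8N)$ and $z=p^{-2/q}-1$. Let the $\bz_i[k]$ be independent and symmetric, with $\bz_i[k]^2-1$ equal to $z$ with probability $p$ and to $-pz/(1-p)$ otherwise. This is possible because $p(1+z)\le1$. The variance is $1$, and $\E|\bz_i[k]|^q\le2$.

At least $N/(2\kappa)$ indices $k$ have $A_{kk}\ge1/(2N)$. With probability at least $1-e^{-2\delta}\ge\delta$, some coordinate $i$ takes its large value at one of these indices. In that case,
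\[
\|\bD\|_\infty\ge\int\bD_{ii}(s)\,ds=\sum_kA_{kk}\left(\bz_i[k]^2-1\right)\ge\frac z{2N}-\frac{pz}{1-p}\ge\frac z{3N}.
\]
Finally, $z\ge(1-8^{-2/q})p^{-2/q}$, which gives the claim.
\hfill\IEEEQED

\section{Proofs for Specific Estimators}
\label{app:specific}

\subsection{Proof of Proposition~\ref{prop:BT} on Blackman-Tukey Estimators}

Apart from its first and last rows, $N\nabla A$ has at most $2M$ nonzero diagonals, with entries bounded by $c_w/M$. Each of those two rows has at most $M$ nonzero entries, bounded by $1$. Hence
\[
\|N\nabla A\|_2\le2c_w+\sqrt{2M}\le4c_w\sqrt M,\qquad
\|N\nabla A\|_F^2\le\frac{2c_w^2N}M+2M\le8c_w^2N .
\]
The first and last diagonal entries of $N\nabla A\nabla^\top$ equal $w[0]$. Its other nonzero entries lie on $2M+1$ diagonals and are bounded by $2c_w/M$. Hence
\[
\|N\nabla A\nabla^\top\|_2\le6c_w+1\le8c_w^2,\qquad
\|N\nabla A\nabla^\top\|_F^2\le\frac{24c_w^2N}M+2\le\frac{32c_w^4N}M .
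\]
Together with $\|A\|_2\le2M/N$ and $\|A\|_F^2\le2M/N$, these are the six required inequalities.
\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:welch} on Bartlett and Welch Estimators}

Let $W$ be either $V$ or $\nabla V/\nu$. Its $S$ columns are unit vectors, and each of its rows has at most $\lceil(M+1)/K\rceil\le Sg$ nonzero entries. So $\|W\|_F^2=S$, and Cauchy-Schwarz gives $\|W\|_2^2\le Sg$. Each matrix $A^{(i)}/\nu^i$ has the form $W_1W_2^\top/S$ for two such matrices. Its spectral norm is therefore at most $g$, and its Frobenius norm is at most $\sqrt g$. The same row count gives $|A_{kl}|\le g\max_iv[i]^2$.
\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:minimax} on Optimal Rates}

We start with 1). Since $R[k]=\sum_ph[k+p]h[p]^\top$, we have $\sum_k|k|^\alpha\|R[k]\|_2\le4$. For the Hann-Welch estimator,
\[
0\le1-b[k]=\tfrac12\sum_i(v[i]-v[i-k])^2\le\min\{2,k^2\nu^2/2\}\le C(|k|/M)^\alpha .
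\]
For the Bartlett estimator with $\alpha\le1$, we have $1-b[k]=\min\{1,|k|/M\}\le(|k|/M)^\alpha$. By \eqref{eq:bias}, the bias is at most $CM^{-\alpha}\le C\psi$.

At least $N/2$ samples are retained, so discarding changes $\gamma$ and $\eta$ by at most a factor of $2$. For $\delta\ge1/N$, we have $\beta_r(\hat\delta)\le Cd$, $\gamma\le C\psi^2$, and $\ell\le C\log N$. Also $L\le2$, $\kappa\le C$, and $\psi\le1$. The claim follows from \eqref{eq:global}, combined with part 2) of Theorem~\ref{thm:main} or part 1) of Theorem~\ref{thm:heavy}.

Next we prove 2) by Fano's method, with $n=m=r$. Let $M_0=\lceil9(N/d)^{1/(2\alpha+1)}\rceil$ and $\varepsilon=c_1M_0^{-\alpha}$, where $c_1\le1/8$ is chosen below. By the standard packing bound, there is a set of at least $e^{c(r-1)}$ unit vectors in $\R^r$ with pairwise $|u^\top u'|\le1/2$. For each $u$ in this set and each integer $1\le i<M_0/2$, define
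\[
h[0]=I,\qquad h[k]=\frac\varepsilon{M_0}\cos\left(\frac{2\pi ki}{M_0}\right)uu^\top\quad\text{for }1\le|k|\le M_0,
\]
and $h[k]=0$ otherwise. Then $h\in\mathcal H(\alpha,r)$. Driving $h$ with Gaussian noise gives the spectrum
\[
\Phi_{i,u}=I+\left(2\varepsilon\chi_i+\varepsilon^2\chi_i^2\right)uu^\top,\qquad
\chi_i(s)=\frac2{M_0}\sum_{k=1}^{M_0}\cos\left(\frac{2\pi ki}{M_0}\right)\cos(2\pi ks).
\]
Here $|\chi_i|\le2$ and $\int\chi_i^2=1/M_0$. For $1\le i'<M_0/2$, the value $\chi_i(i'/M_0)$ is $1$ if $i'=i$ and $0$ otherwise. Since $\|uu^\top-u'u'^\top\|_2\ge1/2$ for distinct $u,u'$, these spectra are $\varepsilon$-separated in $\|\cdot\|_\infty$.

Their number $H$ satisfies $H\ge4$ and $\log H\ge c(r+\log M_0)\ge cd$. The last step is immediate if $r\ge\log N$, and otherwise it follows from $M_0\ge(N/(2\log N))^{1/5}$.

Let $\underline R$ be the covariance of the $N$ stacked samples. Since $\Phi_{i,u}\succeq I/2$, we have $\underline R\succeq I/2$. Also $x-\log(1+x)\le x^2$ for $x\ge-1/2$. So the relative entropy of the data with respect to standard white noise is at most
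\[
\tfrac12\|\underline R-I\|_F^2\le\frac N2\int\|\Phi_{i,u}(f)-I\|_F^2\,df\le\frac{3N\varepsilon^2}{M_0}\le3c_1^2d .
\]
For a small absolute $c_1$, this is at most $\frac14\log H$. By Fano's inequality, every test among the $H$ processes errs on one of them with probability at least $1-\frac14-\frac{\log2}{\log H}\ge\frac14$. An estimate with error below $\varepsilon/2$ identifies the process, and $\varepsilon\ge c\psi$. This proves 2).

Finally we prove 3). For fixed $r$ and $\delta$, the quantity $\eta$ is a constant times $N^{2/q-1}$. The stated condition on $q$ is equivalent to $1-2/q\ge\alpha/(2\alpha+1)$. If it holds, then $\eta=o(\psi)$, and part 1) applies for all large $N$. If it fails, then $\eta/\psi\to\infty$. Both estimators have nonnegative diagonal, unit trace, and $\kappa\le C$, and both are unbiased for white noise. Part 3) of Theorem~\ref{thm:heavy} then provides, for each $N$, a process in the class whose error exceeds $c_q\eta$ with a fixed positive probability.
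\hfill\IEEEQED

\end{document}
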